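\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}_{2}(\mathbf{Z})}
\newcommand{\hs}{\hat{s}}
\newcommand{\db}{\overline{\partial}}

\title{A short proof of the Rankin-Selberg theorem for noncuspidal modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}
\maketitle

Rankin \cite{Rankin} and Selberg \cite{Selberg} continued the convolution of two cusp forms to the whole plane by writing it as an integral against an Eisenstein series. Its residue is the Petersson scalar product (see \cite{Petersson}). For forms which are not cuspidal the integral diverges. Zagier \cite{Zagier} repaired this on $\SL$ by cutting off the cusp, and other groups and weights are treated by Dutta Gupta \cite{Gupta}, Mizuno \cite{Mizuno}, and de Faveri, Dunn and Hoffstein \cite{FDH}. One may instead remove the growing terms by the Laplacian (Chiera \cite{Chiera}; as we recall, the device goes back to Kudla) or by Hecke operators (Michel and Venkatesh \cite{MV}), or one may truncate the Eisenstein series (Jacquet, Lapid and Rogawski \cite{JLR}, Wu \cite{Wu}). These methods all start from the continuation and the functional equation of the Eisenstein series, which have to be proved first.

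Let $f(z)=\sum_{n\ge0}a_{n}\e(nz)$ and $g(z)=\sum_{n\ge0}b_{n}\e(nz)$, where $\e(z)=e^{2\pi\ii z}$, be holomorphic modular forms with characters for $\Gamma_{0}(N)$, whose weights $l\ge l'$ lie in $\frac12\mathbf{Z}$. Neither is supposed to be a cusp form. The main theorem of Tsuyumine \cite{T} says that
\begin{align*}
L(s;f,g):=\sum_{n=1}^{\infty}a_{n}\overline{b}_{n}n^{-s}
\end{align*}
is meromorphic on $\mathbf{C}$ and has a functional equation under $l-1+s\longmapsto l'-s$. It says further that the residue at $s=l$ gives the regularized scalar product $\langle f,g\rangle$ when the weights and the characters agree, and that the value at $s=l-1$ gives the scalar product of $f$ with $g$ times an Eisenstein series. These are Corollaries 6.5 and 7.3 of \cite{T}, which are deduced from Theorems 6.2, 6.4 and 7.2 on real analytic forms. The proof there computes the Fourier expansions of the Eisenstein series, separately in integral and in half integral weight. It obtains the functional equation in half integral weight from a vanishing argument, and it unfolds over a strip with infinitely many discs removed.

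We give a short proof of all these statements, which assumes nothing about Eisenstein series outside the domain of absolute convergence. We replace the constant term of the Eisenstein series $E(s)$ above the height $1$ by its value at the height $1$. One integration by parts shows that the resulting function $E^{\flat}(s)$ solves a linear equation
\begin{align*}
B(s)E^{\flat}(s)=(s-\hs)\beta^{\ast},\qquad \hs=1-(l-l')-s
\end{align*}
(Lemma \ref{lem:key}). Here $B(s)$ is the identity plus a quadratic polynomial in $s$ whose coefficients are compact operators, and $\beta$ is a fixed operator of finite rank. Inverting $B(s)$ gives the continuation, and subtracting $B(\hs)$ from $B(s)$ gives the functional equation. The unfolding formula from which the equation comes then yields the main theorem (Theorem \ref{thm:main}, Corollary \ref{cor:main}). The argument is the same for all weights and characters, and needs no nonconstant Fourier coefficient of $E(s)$, no uniqueness theorem and no self-adjoint extension. The last two sections only evaluate the coefficients of the functional equation in the closed forms given in \cite{T}. A few of the printed formulas need a correction (Remarks \ref{rem:zero} and \ref{rem:print}).

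The compactness in Lemma \ref{lem:compact} is a variant of that of Lax and Phillips \cite{LP}, and its use for continuing Eisenstein series is due to Colin de Verdi\`ere \cite{CdV}. The closest work known to us is Balkenhol \cite{Balkenhol}, where a Robin condition is imposed on the constant term on a surface with one cusp, and the continuation is derived from Kato's perturbation theory of unbounded operators. Our equation is a weak form of a condition of this type. Formulas for the scattering matrix similar to (\ref{eqn:solve}) are familiar in scattering theory; compare Levitin and Strohmaier \cite{LS}. For a proof by Fredholm theory combined with a uniqueness theorem, see Bernstein and Lapid \cite{BL}. The unfolding (\ref{eqn:trunc}) against a truncated Eisenstein series is known (\cite{JLR}, \cite{Wu}). What we add is the space $V$ and the equation above, from which the continuation, the functional equation and the behavior at $s=0,1$ are read off directly. From analysis we quote only Rellich's theorem, the analytic Fredholm theorem and the interior elliptic estimate.

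We use the following notation. Let $z=x+\ii y$ lie in the upper half plane $\mathfrak{H}$, and put $\db:=\partial/\partial\overline{z}$. Let $\Gamma\ni-1_{2}$ be of finite index in $\SL$, let $\kappa\ge0$ be real, and put $\hs:=1-\kappa-s$. For a real matrix $A=\left(a\ b\atop c\ d\right)$ of determinant $1$ we put $u|_{A}(z):=(cz+d)^{-\kappa}u(Az)$ with $-\pi<\arg\le\pi$; for $f$, $g$ and theta series their own weights are used. We fix an automorphy factor $J(\gamma,z)$ on $\Gamma$, equal to $(cz+d)^{\kappa}$ times a constant of absolute value $1$, with $J(-1_{2},z)=1$. A {\it form} is a locally square integrable function with $u(\gamma z)=J(\gamma,z)u(z)$ for $\gamma\in\Gamma$. Our example is $u=y^{l'}f\overline{g}$, where $\kappa=l-l'$ and $J$ is the quotient of the factors of $f$ and $g$.

Let $r$ run over representatives of the cusps of $\Gamma$, with stabilizers $\Gamma_{r}$ and widths $w_{r}$. We take $A_{r}\in\SL$ with $A_{r}\infty=r$ and $A_{\infty}=1_{2}$. The translation by $w_{r}$ multiplies $u|_{A_{r}}$ by a constant which depends only on $J$ and $r$. Let $\mathcal{C}$ be the set of those $r$ for which it is $1$; at the other cusps a form has no constant term. We give $W:=\mathbf{C}^{\mathcal{C}}$ the hermitian product $(\eta,\eta'):=\sum_{r}w_{r}\eta_{r}\overline{\eta}'_{r}$. The constant terms of the functions $u|_{A_{r}}$ with respect to $x$ make up a vector $[u](y)\in W$.

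\section{Petersson scalar product}
In this section we set up the scalar products and prove the one compactness statement that we need. For forms $u,v$ put
\begin{align*}
\langle u,v\rangle:=\int_{\Gamma\backslash\mathfrak{H}}u\overline{v}\,y^{\kappa-2}dxdy,\qquad
D(u,v):=4\int_{\Gamma\backslash\mathfrak{H}}\db u\,\overline{\db v}\,y^{\kappa}dxdy.
\end{align*}
The second integrand is invariant because $J$ is holomorphic. Let $L^{2}$ be the Hilbert space of forms with $\langle u,u\rangle<\infty$.

The cusp neighborhoods $A_{r}\{0\le x<w_{r},\,y>1\}$ embed disjointly in $\Gamma\backslash\mathfrak{H}$. For $T>1$, removing their parts $y>T$ leaves a compact set $\mathfrak{F}_{T}$. Let $\langle u,v\rangle_{T}$ be the first integral taken over $\mathfrak{F}_{T}$. If
\begin{align*}
\langle u,v\rangle_{T}=c_{0}+c_{1}\log T+(\mbox{a linear combination of powers }T^{\nu},\ \nu\ne0)+o(1)
\end{align*}
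as $T\to\infty$, then $c_{0}$ is the regularized scalar product of \cite{Zagier} and \cite{T}, again written $\langle u,v\rangle$.

For $\psi:(0,\infty)\to W$ define $\Psi_{r}$ by $\Psi_{r}|_{A_{r}}=\psi_{r}(y)$, and form the Poincar\'e series
\begin{align*}
\mathcal{P}\psi(z):=\sum_{r\in\mathcal{C}}\ \sum_{\gamma\in\Gamma_{r}\backslash\Gamma}J(\gamma,z)^{-1}\Psi_{r}(\gamma z).
\end{align*}
Unfolding gives
\begin{align}
\langle\mathcal{P}\psi,v\rangle=\int_{0}^{\infty}(\psi,[v])\,y^{\kappa-2}dy,\qquad
D(\mathcal{P}\psi,v)=\int_{0}^{\infty}(\psi',[v]')\,y^{\kappa}dy, \label{eqn:unfold}
\end{align}
provided that the left hand sides converge absolutely term by term. To check this we put $Y(z):=\max_{A\in\SL}\Im Az$ and use
\begin{align}
\sum_{A\in\SL_{\infty}\backslash\SL,\ \Im Az\le1}(\Im Az)^{\sigma}\ll Y(z)^{1-\sigma}\qquad(\sigma>1). \label{eqn:est}
\end{align}
Indeed we may take $y=Y(z)\ge\sqrt3/2$, and then $\sum_{d}|cz+d|^{-2\sigma}\ll(cy)^{1-2\sigma}$ for $c\ge1$.

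If $\psi$ vanishes on $(0,1]$, then $\mathcal{P}\psi$ is supported in the cusp neighborhoods, where $(\mathcal{P}\psi)|_{A_{r}}=\psi_{r}(y)$. So the truncation
\begin{align*}
\Lambda u:=u-\mathcal{P}(1_{y>1}[u])
\end{align*}
deletes the constant terms of $u$ for $y>1$. Let $V$ be the space of forms $v$ such that $[v](y)$ {\it is a constant vector $\beta v$ for $y>1$}, and
\begin{align*}
\|v\|_{V}^{2}:=D(v,v)+\langle\Lambda v,\Lambda v\rangle+(\beta v,\beta v)<\infty,
\end{align*}
$\db v$ being taken in the sense of distributions. Since $v=\Lambda v+\mathcal{P}(1_{y>1}\beta v)$, this norm controls the local $L^{2}$-norms of $v$, and $V$ is a Hilbert space. For $v\in V$ the function $[v]$ is locally absolutely continuous.

\begin{lem}\label{lem:compact} The operator $\Lambda:V\to L^{2}$ is compact.
\end{lem}
\begin{proof} Let $\|\ \|_{2}$ refer to the Lebesgue measure. For $\Phi$ of compact support, Plancherel's formula gives $\|\mathrm{grad}\,\Phi\|_{2}=2\|\db\Phi\|_{2}$. We apply this to $v$ times a cutoff function. By Rellich's theorem the unit ball of $V$ is relatively compact in $L^{2}(\mathfrak{F}_{T})$ for every $T$. So is its image under $\Lambda$, since $1-\Lambda$ has finite rank on $V$. It remains to bound the tails uniformly.

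Let $r$ be any cusp, and let $\tau(y)$ be smooth, $0$ for $y\le2$ and $1$ for $y\ge3$. Put $\Phi:=\tau y^{\kappa/2}(\Lambda v)|_{A_{r}}$ on the strip $0\le x\le w_{r},\,y\in\mathbf{R}$. Since $(v-\Lambda v)|_{A_{r}}$ is constant for $y>1$ and $(\tau y^{\kappa/2})'\ll y^{\kappa/2-1}$, we have $\|\db\Phi\|_{2}\ll\|v\|_{V}$. In the expansion $\Phi=\sum_{n}\Phi_{n}(y)\e(nx)$ the frequencies $n$ are nonzero and lie in one class modulo $w_{r}^{-1}\mathbf{Z}$, and
\begin{align*}
2\db\Phi=\ii\sum_{n}(\Phi_{n}'+2\pi n\Phi_{n})\e(nx).
\end{align*}
Each $\Phi_{n}$ is tempered, so the Fourier transform in $y$ gives $2\pi|n|\,\|\Phi_{n}\|_{2}\le\|\Phi_{n}'+2\pi n\Phi_{n}\|_{2}$. Hence $\|\Phi\|_{2}\ll\|v\|_{V}$, and the part $y>T\ge3$ of the cusp contributes $O(T^{-2}\|v\|_{V}^{2})$ to $\langle\Lambda v,\Lambda v\rangle$.
\end{proof}

\section{Eisenstein series of real weight}
In this section we derive the linear equation and solve it. For $\eta\in W$ and $\Re s>1$ put $E(s)\eta:=\mathcal{P}(y^{s}\eta)$. For $c\ne0$, $y^{s}\int_{\mathbf{R}}(cz+d)^{-\kappa}|cz+d|^{-2s}dx$ is a constant multiple of $y^{\hs}$. Therefore
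\begin{align*}
[E(s)\eta]=y^{s}\eta+y^{\hs}\,\Xi(s)\eta
\end{align*}
with an endomorphism $\Xi(s)$ of $W$, and $\Lambda E(s)\eta=\mathcal{P}(1_{y\le1}y^{s}\eta-1_{y>1}y^{\hs}\,\Xi(s)\eta)$. By (\ref{eqn:est}), $y^{\kappa/2}$ times the sum of the absolute values of the terms of this series is $O(Y^{1-\kappa/2-\Re s})$. Let $v$ be a form with $\Lambda v\in L^{2}$ and $[v](y)\ll y^{\nu}$ for $y>1$. Then for $\Re s>\max\{1,\nu\}$, (\ref{eqn:unfold}) gives
\begin{align}
\langle\Lambda E(s)\eta,\Lambda v\rangle=\langle\Lambda E(s)\eta,v\rangle
=\int_{0}^{1}(\eta,[v])y^{-\hs}\tfrac{dy}{y}-\int_{1}^{\infty}(\Xi(s)\eta,[v])y^{-s}\tfrac{dy}{y}, \label{eqn:trunc}
\end{align}
all the integrals being absolutely convergent.

We define $E^{\flat}(s)\eta:=\mathcal{P}\psi$, where $\psi=y^{s}\eta$ for $y\le1$ and $\psi=\eta+(1-y^{\hs})\Xi(s)\eta$ for $y\ge1$. Then $\Lambda E^{\flat}(s)=\Lambda E(s)$, and the constant term of $E^{\flat}(s)\eta$ for $y>1$ is $\eta+\Xi(s)\eta$. As $\psi$ is continuous, the series may be differentiated term by term, and $y^{1+\kappa/2}\db E^{\flat}(s)\eta$ has the same bounded majorant as above. Thus
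\begin{align*}
E^{\flat}(s):W\longrightarrow V,\qquad\beta E^{\flat}(s)=1+\Xi(s).
\end{align*}
For $s\in\mathbf{C}$ we define a bounded operator $B(s)$ on $V$ by
\begin{align}
(B(s)u,v)_{V}:=D(u,v)-s\hs\langle\Lambda u,\Lambda v\rangle-\hs(\beta u,\beta v), \label{eqn:B}
\end{align}
that is, $B(s)=1-(1+s\hs)\Lambda^{\ast}\Lambda-(1+\hs)\beta^{\ast}\beta$, where $\ast$ denotes the adjoint.

\begin{lem}\label{lem:key} For $\Re s>1$ we have
\begin{align}
B(s)E^{\flat}(s)=(s-\hs)\beta^{\ast}. \label{eqn:key}
\end{align}
\end{lem}
\begin{proof} Let $u=E^{\flat}(s)\eta$ and $v\in V$. Since $[v]=\beta v$ for $y\ge1$, (\ref{eqn:unfold}) and (\ref{eqn:trunc}) give
\begin{align*}
D(u,v)&=s\int_{0}^{1}(\eta,[v]')\,y^{-\hs}dy,\\
-s\hs\langle\Lambda u,\Lambda v\rangle&=s\int_{0}^{1}(\eta,[v])\,(y^{-\hs})'dy+\hs(\Xi(s)\eta,\beta v),\\
-\hs(\beta u,\beta v)&=-\hs(\eta,\beta v)-\hs(\Xi(s)\eta,\beta v).
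\end{align*}
The function $(\eta,[v])y^{-\hs}$ has an integrable derivative on $(0,1)$, and hence a limit at $0$. This limit is $0$ because the function is integrable for $dy/y$. So the three lines add up to $(s-\hs)(\eta,\beta v)$.
\end{proof}

\begin{prop}\label{prop:eis} The functions $E^{\flat}(s),\Xi(s),E(s)$ extend meromorphically to $\mathbf{C}$, and
\begin{align*}
E^{\flat}(s)\Xi(\hs)=E^{\flat}(\hs),\qquad\Xi(s)\Xi(\hs)=1,\qquad\Xi(\overline{s})^{\ast}=\Xi(s).
\end{align*}
\end{prop}
\begin{proof} The analytic Fredholm theorem (\cite{RS}, Theorem VI.14) says that if $B(s)-1$ is an entire family of compact operators and $B(s)$ is invertible for one $s$, then $B(s)^{-1}$ is meromorphic on $\mathbf{C}$. It applies by Lemma \ref{lem:compact}, since $B(2)\ge1$ by (\ref{eqn:B}). Hence the continuation is given by
\begin{align}
E^{\flat}(s)=(s-\hs)B(s)^{-1}\beta^{\ast},\qquad\Xi(s)=(s-\hs)\beta B(s)^{-1}\beta^{\ast}-1. \label{eqn:solve}
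\end{align}
The third identity follows from $B(\overline{s})^{\ast}=B(s)$. Since $B(s)=B(\hs)+(s-\hs)\beta^{\ast}\beta$,
\begin{align*}
B(s)E^{\flat}(\hs)=(\hs-s)\beta^{\ast}+(s-\hs)\beta^{\ast}(1+\Xi(\hs))=B(s)E^{\flat}(s)\Xi(\hs).
\end{align*}
This proves the first identity, and applying $\beta$ to that identity we get the second.

Finally $E(s)\eta=\Lambda E^{\flat}(s)\eta+\mathcal{P}(1_{y>1}(y^{s}\eta+y^{\hs}\,\Xi(s)\eta))$ is meromorphic with values in $L^{2}_{\mathrm{loc}}(\mathfrak{H})$. It is an eigenfunction of the elliptic operator $\Delta=4y^{2-\kappa}\frac{\partial}{\partial z}y^{\kappa}\db$ with the eigenvalue $-s\hs$, as this holds term by term for $\Re s>1$. The interior estimate bounds a function $\Phi$ locally by the local $L^{2}$-norms of $\Phi$ and $\Delta\Phi$. So $E(s)\eta$ is also meromorphic pointwise, locally uniformly in $z$, with the same poles.
\end{proof}

The next lemma is needed only for the special values. Let $\mathrm{vol}$ be the hyperbolic area of $\Gamma\backslash\mathfrak{H}$.

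\begin{lem}\label{lem:poles} (i) For $\eta\in W$, the functions $\Xi(s)\eta$, $E^{\flat}(s)\eta$, $E(s)\eta$ have their poles at the same points.

(ii) If $\kappa\ge1$, then they are holomorphic at $s=0$.

(iii) If $\kappa=0$ and $J=1$, then they have at most simple poles at $s=1$, and the residue of $E(s)\eta$ is the constant $\mathrm{vol}^{-1}\sum_{r}w_{r}\eta_{r}$.
\end{lem}
\begin{proof} (i) Holomorphy passes from $E^{\flat}(s)\eta$ to $E(s)\eta$, and from this to $\Xi(s)\eta$. Suppose that $\Xi(s)\eta$ is holomorphic at $s_{0}$, while $E^{\flat}(s)\eta$ has a pole there with the leading coefficient $u\ne0$. Then $\beta u=0$ and $B(s_{0})u=0$, so that $B(s)u=(s_{0}\hs_{0}-s\hs)\Lambda^{\ast}\Lambda u$ for all $s$. Pairing (\ref{eqn:key}) with $u$ gives $(E^{\flat}(s)\eta,B(\overline{s})u)_{V}=0$. Hence $\langle\Lambda E^{\flat}(s)\eta,\Lambda u\rangle$ vanishes identically. Thus $\Lambda u=0$ and $u=0$, a contradiction.

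(ii) Let $s>0$ be small and $u=E^{\flat}(s)\eta$. Then $-\hs\ge s$, and the three terms of $(B(s)u,u)_{V}$ are nonnegative. So $-\hs|\beta u|^{2}\le(s-\hs)|\eta||\beta u|$, whence $|\beta u|\le2|\eta|$. Therefore $\Xi(s)$ has no pole at $0$.

(iii) For $1<s\le2$ we have $B(s)\ge s-1$, so the pole is at most simple. The residue $u$ of $E^{\flat}(s)\eta$ is also that of $E(s)\eta$, and $D(u,u)=(B(1)u,u)_{V}=0$. Thus $u$ is a square integrable holomorphic function on $\Gamma\backslash\mathfrak{H}$, hence a constant. Pairing (\ref{eqn:key}) with $1\in V$ and letting $s\to1$, we get $u\{\langle\Lambda1,\Lambda1\rangle+\sum_{r}w_{r}\}=\sum_{r}w_{r}\eta_{r}$. The number in braces is $\mathrm{vol}$.
\end{proof}

\section{Rankin-Selberg method}
In this section we prove the main theorem by using (\ref{eqn:trunc}) once more. Let $u$ be a continuous form with $\Lambda u\in L^{2}$. We assume that $[u]-\mathbf{p}$ decreases rapidly as $y\to\infty$ for some finite sum $\mathbf{p}(y)=\sum_{\nu}\mathbf{p}_{\nu}y^{\nu}$ with $\nu\in\mathbf{C},\,\mathbf{p}_{\nu}\in W$. Put
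\begin{align*}
\mathbf{R}(s):=\int_{0}^{\infty}([u]-\mathbf{p})\,y^{-\hs}\tfrac{dy}{y},\qquad
h(T,s):=\sum_{\nu}\Bigl\{\frac{T^{\nu-\hs}}{\nu-\hs}\,\mathbf{p}_{\nu}+\frac{T^{\nu-s}}{\nu-s}\,\Xi(s)\mathbf{p}_{\nu}\Bigr\}.
\end{align*}
The component of $\mathbf{R}(s)$ at $r$ is Zagier's Rankin-Selberg transform of $u|_{A_{r}}$, which we denote by $R(u|_{A_{r}},s)$.

\begin{thm}\label{thm:main} (i) The integral $\mathbf{R}(s)$ converges absolutely for large $\Re s$. It extends meromorphically to $\mathbf{C}$, and
\begin{align}
\mathbf{R}(s)=\Xi(s)\mathbf{R}(\hs). \label{eqn:fe}
\end{align}

(ii) For $\eta\in W$, the function $(\mathbf{R}(s)+h(T,s),\eta)$ is holomorphic wherever $\overline{E(\overline{s})\eta}$ is, and
\begin{align}
\langle u,E(\overline{s})\eta\rangle_{T}=(\mathbf{R}(s)+h(T,s),\eta)+o(1)\qquad(T\to\infty). \label{eqn:asym}
\end{align}
Here every Laurent coefficient of the term $o(1)$, at any given point $s$, tends to $0$.
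\end{thm}
\begin{proof} (i) Define meromorphic functions with values in $W$ by
\begin{align*}
(I(s),\eta):=\langle\Lambda u,\Lambda E^{\flat}(\overline{s})\eta\rangle,\qquad
H(s):=\int_{1}^{\infty}([u]-\mathbf{p})\,y^{-s}\tfrac{dy}{y}+\sum_{\nu}\frac{\mathbf{p}_{\nu}}{s-\nu}.
\end{align*}
For large $\Re s$ we have $H(s)=\int_{1}^{\infty}[u]y^{-s}\frac{dy}{y}$, and the complex conjugate of (\ref{eqn:trunc}) reads $I(s)=\int_{0}^{1}[u]y^{-\hs}\frac{dy}{y}-\Xi(s)H(s)$. The last integral converges absolutely, and adding $H(\hs)$ to it gives $\mathbf{R}(s)$. Therefore
\begin{align}
\mathbf{R}(s)=I(s)+H(\hs)+\Xi(s)H(s), \label{eqn:R}
\end{align}
which is meromorphic on $\mathbf{C}$. By Proposition \ref{prop:eis}, replacing $s$ by $\hs$ and multiplying by $\Xi(s)$ preserves the first term and exchanges the other two.

(ii) The function $H_{T}(s):=H(s)+\sum_{\nu}\mathbf{p}_{\nu}T^{\nu-s}/(\nu-s)$ is entire, and it equals $\int_{1}^{T}[u]y^{-s}\frac{dy}{y}+o(1)$ locally uniformly in $s$. By (\ref{eqn:R}),
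\begin{align*}
(\mathbf{R}(s)+h(T,s),\eta)=(I(s),\eta)+(H_{T}(\hs),\eta)+(H_{T}(s),\Xi(\overline{s})\eta),
\end{align*}
which gives the holomorphy. On the other hand, separating the constant terms in the cusp neighborhoods, we have
\begin{align*}
\langle u,E(\overline{s})\eta\rangle_{T}=\langle\Lambda u,\Lambda E^{\flat}(\overline{s})\eta\rangle_{T}+\int_{1}^{T}\{([u],\eta)y^{-\hs}+([u],\Xi(\overline{s})\eta)y^{-s}\}\tfrac{dy}{y}.
\end{align*}
The two right hand sides differ by $o(1)$, since the Laurent coefficients of $\Lambda E^{\flat}(s)\eta$ lie in $L^{2}$.
\end{proof}

From now on let $\Gamma=\Gamma_{0}(N)$ and
\begin{align*}
J(\gamma,z)=\rho(d)(cz+d)^{k}\quad\mbox{or}\quad J(\gamma,z)=\rho(d)(cz+d)^{k}\theta(\gamma z)/\theta(z)\quad(4|N)
\end{align*}
according as $\kappa=k$ or $\kappa=k+1/2$ with $k\in\mathbf{Z}$. Here $\theta(z)=\sum_{n\in\mathbf{Z}}\e(n^{2}z)$, and $\rho$ is a character modulo $N$ with $\rho(-1)=(-1)^{k}$. Let $e_{\infty}\in W$ be the unit vector at $\infty$. Then $E_{\kappa,\rho}(z,s):=y^{-s}E(s)e_{\infty}$ is the Eisenstein series $E_{\kappa,\rho,N}(z,s)$ of \cite{T}. We denote the components of $\Xi(s)e_{\infty}$ by $\xi^{(r)}(s)$, so that
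\begin{align}
(\Xi(s)\eta)_{\infty}=(\eta,\Xi(\overline{s})e_{\infty})=\sum_{r\in\mathcal{C}}w_{r}\overline{\xi^{(r)}(\overline{s})}\,\eta_{r}. \label{eqn:row}
\end{align}

\begin{remark} Let $F$ be a real analytic modular form of weight $(l,l')$ which is, at each cusp, a linear combination of powers of $y$ plus a rapidly decreasing function. Theorem \ref{thm:main} for $u=y^{l'}F$ and $\eta=e_{\infty}$ contains Theorem 6.2 of \cite{T}. The possible poles listed there are those of the Eisenstein series and of $h(T,s)_{\infty}$. The two limit formulas there follow from (\ref{eqn:asym}), since one half of $h(T,s)$ tends to $0$ for $\Re s\gg0$ and the other half for $\Re s\ll0$.
\end{remark}

Let $f,g$ be as in the introduction with $l>0$, and let $u=y^{l'}f\overline{g}$. For $r\in\mathcal{C}$ we write $f|_{A_{r}}=\sum_{n\ge0}a_{n}^{(r)}\e(nz/w_{r})$ and $g|_{A_{r}}=\sum_{n\ge0}b_{n}^{(r)}\e(nz/w_{r})$, where $n$ runs over one class modulo $1$ and absent coefficients are $0$. Put
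\begin{align*}
L_{r}(s):=\sum_{n>0}a_{n}^{(r)}\overline{b}_{n}^{(r)}n^{-s},\qquad
\alpha(s):=\sum_{r\in\mathcal{C}}w_{r}\overline{\xi^{(r)}(\overline{s})}\,a_{0}^{(r)}\overline{b}_{0}^{(r)},
\end{align*}
and $L^{\ast}(s):=(4\pi)^{-s}\Gamma(s)L(s;f,g)$. Below $\delta$ is the Kronecker delta.

\begin{cor}\label{cor:main} (i) The series $L(s;f,g)$ converges for $\Re s>\max\{l+l'-1,(l+l')/2\}$ and extends meromorphically to $\mathbf{C}$. The $L_{r}(s)$ extend too, and
\begin{align*}
L(l'-s;f,g)=\frac{(4\pi)^{\hs-s}\Gamma(l-1+s)}{\Gamma(l'-s)}\sum_{r\in\mathcal{C}}w_{r}^{l+s}\,\overline{\xi^{(r)}(1-\kappa-\overline{s})}\,L_{r}(l-1+s).
\end{align*}

(ii) If $E_{\kappa,\rho}(z,s)$ has no pole at $s=0$, which is always so for $\kappa\ge1$, then
\begin{align*}
\langle f,gE_{\kappa,\rho}(z,0)\rangle=\bigl\{L^{\ast}(l-1+s)+s^{-1}(\delta_{l,1}a_{0}\overline{b}_{0}-\delta_{l',0}\alpha(s))\bigr\}\big|_{s=0}.
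\end{align*}

(iii) If $f$ and $g$ have the same weight and the same character, then
\begin{align*}
\langle f,g\rangle=\frac{\pi N}{3}\prod_{p|N}(1+p^{-1})\cdot\mathrm{Res}_{s=l}\Bigl\{L^{\ast}(s)-\delta_{l,1}\frac{\alpha(s)}{s-1}\Bigr\}.
\end{align*}
\end{cor}
\begin{proof} The theorem applies with $\mathbf{p}(y)=(a_{0}^{(r)}\overline{b}_{0}^{(r)})_{r}\,y^{l'}$, and we have
\begin{align*}
R(u|_{A_{r}},s)&=(w_{r}/4\pi)^{l-1+s}\Gamma(l-1+s)L_{r}(l-1+s),\\
h(T,s)_{\infty}&=a_{0}\overline{b}_{0}\frac{T^{l-1+s}}{l-1+s}+\alpha(s)\frac{T^{l'-s}}{l'-s}.
\end{align*}
The continuation and the functional equation are Theorem \ref{thm:main} (i) combined with (\ref{eqn:row}). Now take $\eta=e_{\infty}$ in (\ref{eqn:asym}). In the case (ii) the left hand side has the value $\langle f,gE_{\kappa,\rho}(z,0)\rangle_{T}$ at $s=0$. In the case (iii) it has the residue $\mathrm{vol}^{-1}\langle f,g\rangle_{T}$ at $s=1$ by Lemma \ref{lem:poles}, where $\mathrm{vol}=\frac{\pi N}{3}\prod_{p|N}(1+p^{-1})$. Discarding $\log T$ and the nonzero powers of $T$ on the right hand side, we obtain (ii) and (iii).

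Only the half plane of convergence remains. We may assume $l'>0$. Put $\mu=(l+l')/2$ and take $\sigma>\max\{1,\mu\}$. Both $|f|^{2\mu/l}$ and $|g|^{2\mu/l'}$ are $O(y^{-\mu}Y^{\sigma})$. Further $\int_{0}^{1}Y^{\sigma}dx\ll y^{1-\sigma}$ for $y\le1$, because $Y^{\sigma}$ is one term of the series $\sum_{A}(\Im Az)^{\sigma}$, whose constant term is $y^{\sigma}+O(y^{1-\sigma})$. Let $y=1/X$ with $X\ge2$. We convolve $g$ in $x$ with the Dirichlet kernel of order $X'\le X$, whose $L^{1}$-norm is $O(\log X)$, and pair the result with $f$ over $0\le x\le1$. H\"older's inequality gives
\begin{align*}
\sum_{n\le X'}a_{n}\overline{b}_{n}e^{-4\pi n/X}\ll X^{\mu+\sigma-1}\log X.
\end{align*}
By partial summation $\sum_{n\le X}a_{n}\overline{b}_{n}$ has the same bound, and the convergence follows.
\end{proof}

\section{The case of integral weight}
In this section and the next we evaluate the right hand side of (\ref{eqn:fe}) at the cusp $\infty$ by Dirichlet $L$-functions. We put $t:=\kappa+2s$, and denote by $\widetilde{\rho}$ the primitive character attached to $\rho$, by $\mathfrak{f}$ its conductor, and by $\varphi$ the Euler function. We begin with two formulas valid in both cases.

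Any $A\in\SL$ can be written as $\gamma A_{r}\left(1\ n\atop0\ 1\right)$ with $\gamma\in\Gamma$. Then $u|_{A}(z)=\epsilon\,u|_{A_{r}}(z+n)$ for all forms $u$, with a constant $\epsilon$. For $\eta\in W$ put $\eta(A):=\epsilon\eta_{r}$, or $\eta(A):=0$ if $r\notin\mathcal{C}$. Thus $\eta(A)$ is the constant term of $u|_{A}$ when $\eta=[u](y)$, and it is $R(u|_{A},s)$ when $\eta=\mathbf{R}(s)$. It depends only on the second row of $A$, so we write it as $\eta(c,d)$, and $\eta(c,d+c)=\eta(c,d)$. If the second rows of $A,A'$ satisfy $(c',d')\equiv q(c,d)\pmod{N}$, then $A'A^{-1}$ lies in $\Gamma_{0}(N)$ and its last entry is $q$ modulo $N$. Hence
\begin{align}
\eta(c',d')=\rho(q)\eta(c,d)\times\begin{cases}1&(\kappa=k),\\ \theta|_{A'}/\theta|_{A}&(\kappa=k+1/2),\end{cases} \label{eqn:rule}
\end{align}
the last quotient being a constant.

The terms of the series $E(s)\eta$ correspond to the points $A\infty\in\mathbf{Q}\cup\{\infty\}$, and $|_{A}$ sends the term belonging to $A\infty$ to $\eta(A)y^{s}$. For $A\infty=a/c$ with $c>0$ this term is therefore $\eta(c,d)y^{s}(a-cz)^{-\kappa}|a-cz|^{-2s}$. Integrating over $x$, we obtain for $\Re s>1$
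\begin{align}
(\Xi(s)\eta)_{\infty}=G(s)\sum_{c=1}^{\infty}\frac{Z(c)}{c^{t}},\qquad Z(c):=\sum_{d\in(\mathbf{Z}/c)^{\times}}\eta(c,d), \label{eqn:Z}
\end{align}
where
\begin{align*}
G(s):=\int_{\mathbf{R}}\frac{dx}{(x-\ii)^{\kappa}(x^{2}+1)^{s}}=\e(\kappa/4)\frac{2^{2-t}\pi\,\Gamma(t-1)}{\Gamma(s)\Gamma(\kappa+s)}.
\end{align*}
Once the series (\ref{eqn:Z}) is summed for fixed $\eta$, the result holds for all $s$ by continuation, and we may substitute $\eta=\mathbf{R}(\hs)$.

Now let $\kappa=k$. Let $Q$ be the product of the primes dividing $N$ but not $\mathfrak{f}$. With $S_{N}:=N^{-1/2}\left(0\ -1\atop N\ \ 0\right)$ we define the traces
\begin{align*}
u_{N'}:=\sum_{\gamma\in\Gamma_{0}(N)\backslash\Gamma_{0}(N')}\widetilde{\rho}(d)\,u|_{S_{N}\gamma}\qquad(\mathfrak{f}|N'|N).
\end{align*}

\begin{thm}\label{thm:int} For $u$ as in Theorem \ref{thm:main},
\begin{align*}
R(u,s)=\frac{G(s)L(t-1,\widetilde{\rho})}{QN^{t/2}L(t,\rho)}\sum_{P|Q}\varphi(Q/P)\prod_{p|P}(1-\widetilde{\rho}(p)p^{2-t})\,R(u_{\mathfrak{f}P},\hs).
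\end{align*}
\end{thm}
\begin{proof} Write $c=Mm$ with $M=(c,N)$, and take a unit $q$ modulo $N$ with $q\equiv m\pmod{N/M}$. By (\ref{eqn:rule}),
\begin{align}
\eta(Mm,d)=\rho(q)\eta(M,q^{-1}d), \label{eqn:red}
\end{align}
so that $Z(c)=\rho(q)Z(M)\varphi(c)/\varphi(M)$. The case $m=1$ shows that $Z(M)=0$ unless $\mathfrak{f}$ divides $N/M$, and then $\rho(q)=\widetilde{\rho}(m)$. The sum over the $m$ prime to $N/M$ is an Euler product, and
\begin{align}
(\Xi(s)\eta)_{\infty}=G(s)\frac{L(t-1,\widetilde{\rho})}{L(t,\rho)}\sum_{M|(N/\mathfrak{f})}\frac{Z(M)}{M^{t}}\prod_{p|(Q,N/M)}(1-\widetilde{\rho}(p)p^{1-t}). \label{eqn:int}
\end{align}
For $\eta=\mathbf{R}(\hs)$ the left hand side is $R(u,s)$. It remains to express the traces by the $Z(M)$.

In $u_{N'}$ we may sum over all primitive rows $(c,d)$ modulo $N$ with $N'|c$, and divide by $\varphi(N)$. Such a row has $c=c_{1}N/M$ with $M|(N/N')$ and $c_{1}\in(\mathbf{Z}/M)^{\times}$, and $d$ is one of the $M\varphi(N/M)$ classes prime to $N/M$. We lift it to a matrix $\gamma$ with first entry $a>0$. Then
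\begin{align*}
S_{N}\gamma=\begin{pmatrix}-c_{1}&\ast\\Ma&d_{1}\end{pmatrix}\cdot N^{-1/2}\begin{pmatrix}N/M&\ast\\0&M\end{pmatrix},\qquad c_{1}d_{1}\equiv-1\pmod{M},
\end{align*}
with the first factor in $\SL$. So $R(u|_{S_{N}\gamma},\hs)=(N/M^{2})^{t/2}\eta(Ma,d_{1})$. By (\ref{eqn:red}) we have $\widetilde{\rho}(d)\eta(Ma,d_{1})=\eta(M,q^{-1}d_{1})$, where $q\equiv d^{-1}\pmod{N/M}$ can be chosen independently of $c_{1}$. Summing first over $c_{1}$, we find
\begin{align*}
R(u_{N'},\hs)=N^{t/2}\sum_{M|(N/N')}\frac{M\varphi(N/M)}{\varphi(N)}\frac{Z(M)}{M^{t}}.
\end{align*}
Now the assertion follows from (\ref{eqn:int}), because for $M|(N/\mathfrak{f})$ the identity
\begin{align*}
\frac{M\varphi(N/M)}{\varphi(N)}\sum_{P|(Q,N/M)}\varphi(Q/P)\prod_{p|P}(1-\widetilde{\rho}(p)p^{2-t})=Q\prod_{p|(Q,N/M)}(1-\widetilde{\rho}(p)p^{1-t})
\end{align*}
holds prime by prime.
\end{proof}

\section{The case of half integral weight}
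Let $\kappa=k+1/2$. The functional equation for arbitrary $\rho,N$ is already given by (\ref{eqn:fe}) and (\ref{eqn:Z}). We sum the series under the hypothesis with which this is done in \cite{T}; for computations of this kind see also Shimura \cite{Shimura}. Thus $N=\mathrm{lcm}(4,\mathfrak{f})$, and the $2$-part $\rho_{2}$ of $\rho$ is trivial, or the character $\chi_{-4}$ of conductor $4$, or not real. Let $\mathfrak{r}$ be the product of the odd primes $p|N$ for which the $p$-part $\rho_{p}$ is real, that is, a Legendre symbol. Let $\omega$ be the primitive character attached to $\rho^{2}$. Put $A_{1/M}=\left(\,1\ \ 0\atop M\ 1\right)$ and
\begin{align*}
\varepsilon_{P}:=\rho_{2}(-1)\chi_{-4}(P),\qquad U_{M}:=M^{-t}\prod_{p|M}\frac{p-1}{1-\omega(p)p^{2-2t}}.
\end{align*}

\begin{thm}\label{thm:half} For $\eta\in W$ we have
\begin{align*}
(\Xi(s)\eta)_{\infty}=G(s)\frac{L(2t-2,\rho^{2})}{L(2t-1,\rho^{2})}\sum_{P|\mathfrak{r}}\{U_{P}\,\eta(P,1)+(1-\varepsilon_{P}\ii)U_{4P}\,\eta(4P,1)\},
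\end{align*}
where the terms with $4P$ are omitted if $\rho_{2}$ is not real. For $u$ as in Theorem \ref{thm:main}, $R(u,s)$ equals the right hand side with $\eta(M,1)=R(u|_{A_{1/M}},\hs)$.
\end{thm}
\begin{proof} For $c>0$, Poisson summation gives the classical formula
\begin{align*}
\theta|_{A}(z)=(2\ii c)^{-1/2}\sum_{j\in\mathbf{Z}}\mathfrak{g}_{j}\,\e(j^{2}z/4),\qquad\mathfrak{g}_{j}=\sum_{n\bmod2c,\ n\equiv j\,(2)}\e(dn^{2}/4c).
\end{align*}
Let $\iota_{d}$ be $1$ or $\ii$ according as $d\equiv1$ or $3\pmod4$. For $d>0$, Gauss' evaluation of $c^{-1/2}\mathfrak{g}_{0}$ is $\iota_{c}(\frac{d}{c})$ if $c$ is odd, $0$ if $c\equiv2\pmod4$, and $(1+\ii)\iota_{d}^{-1}(\frac{c}{d})$ if $4|c$.

Suppose first that $\rho_{p}$ is not real for some $p|(c,N)$. Then there is $q$ prime to $cN$ with $q^{2}\equiv1\pmod{N/p}$ and $\rho(q^{2})\ne1$. Indeed, let $p^{b}$ be the conductor of $\rho_{p}$. The case $b=1$ is clear. For $b>1$ we have $\rho_{p}(1+p^{b-1})\ne1$, and $1+p^{b-1}$ is a square modulo $p^{b}$ (note that $b\ge4$ if $p=2$). Replacing $d$ by $q^{2}d$ does not change the $\mathfrak{g}_{j}$, so (\ref{eqn:rule}) gives $Z(c)=\rho(q^{2})Z(c)$, and $Z(c)=0$.

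Suppose next that $\rho_{2}$ is real and $c\equiv2\pmod4$. Then $N\equiv4\pmod8$, and only odd $j$ occur in $\theta|_{A}$. Replacing $d$ by $d+cN/2$ changes the sign of $\theta|_{A}$, but changes neither $\eta(c,d)$ nor $d$ modulo $N$. So $\eta(c,d)=0$ by (\ref{eqn:rule}).

There remain the $c=Mm$ with $(c,N/M)=1$, where $M=P$, or $M=4P$ if $\rho_{2}$ is real, and $P|\mathfrak{r}$. We choose the representatives $d>0$ modulo $c$ so that $d\equiv m\pmod{N/M}$. Then $(c,d)\equiv d(M,1)\pmod{N}$. Let $\rho'$ be the part of $\rho$ modulo $N/M$. By (\ref{eqn:rule}) and quadratic reciprocity,
\begin{align*}
\eta(c,d)=\rho'(m)\eta(M,1)\times\begin{cases}\iota_{c}\iota_{P}^{-1}(\frac{d}{m})&(M=P),\\[2pt]
\frac{1-\varepsilon_{P}\ii}{2}(\frac{m}{d})+\frac{1+\varepsilon_{P}\ii}{2}(\frac{-m}{d})&(M=4P).\end{cases}
\end{align*}
Hence $Z(c)=0$ unless $m$ is a square $n^{2}$. In that case $Z(c)=\omega(n)\varphi(c)\eta(M,1)$, with the additional factor $(1-\varepsilon_{P}\ii)/2$ if $M=4P$. Finally
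\begin{align*}
\sum_{(n,N/M)=1}\frac{\omega(n)\varphi(Mn^{2})}{(Mn^{2})^{t}}=\frac{L(2t-2,\rho^{2})}{L(2t-1,\rho^{2})}\frac{\varphi(M)}{M^{t}}\prod_{p|M}\frac{1}{1-\omega(p)p^{2-2t}},
\end{align*}
and the theorem follows from (\ref{eqn:Z}) and (\ref{eqn:fe}).
\end{proof}

For $u=y^{l'}f\overline{g}$, Theorems \ref{thm:int} and \ref{thm:half} are the explicit functional equations of $L(s;f,g)$ in Corollaries 6.5 and 7.3 of \cite{T}, with $s$ and $\hs$ exchanged.

\begin{remark}\label{rem:zero} Corollary \ref{cor:main} (ii) holds whenever its left hand side is defined. In \cite{T} it is stated for $\kappa\ge1$ and in two cases of smaller weight, where we can test for a pole by Lemma \ref{lem:poles} (i) and (\ref{eqn:row}). In both cases $G(s)$ has a simple zero at $s=0$.

The first case is $\kappa=0$ with $\rho$ primitive. There is no pole by (\ref{eqn:int}), since $L(2s,\rho)$ has at most a simple zero at $0$.

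The second is $\kappa=1/2$ with $N=\mathrm{lcm}(4,\mathfrak{f})$ and $\mathfrak{r}=1$. If $\rho_{2}$ has conductor $8$, then $E_{1/2,\rho}(z,s)$ is the series of level $N/2$ and character $\rho\,(\frac{2}{\cdot})$ evaluated at $2z$, so we may assume the hypothesis of Theorem \ref{thm:half}. Then there is a pole exactly when $L(4s,\rho^{2})=(1-\omega(2)2^{-4s})L(4s,\omega)$ has a double zero at $0$, that is, when $\omega$ is nontrivial and $\omega(2)=1$. This happens for the characters of order $4$ and conductor $17$. For such $\rho$ the function $E_{1/2,\rho}(z,0)$ does not exist, so they have to be excluded from Corollary 7.3 (ii) of \cite{T}.
\end{remark}

\begin{remark}\label{rem:print} Our constants differ from those printed in the arXiv version of \cite{T} in three places.

(1) By the functional equation of $L(s,\widetilde{\rho})$, the factor before the sum in Theorem \ref{thm:int}, taken at $\hs$, is $N^{k/2}\pi^{-1/2}U_{k,\rho}(s)$ in the notation of \cite{T}. The factor $N^{k/2}$ is absent from Theorem 6.4 and Corollary 6.5 (i) there.

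(2) The poles and the coefficients of the functional equation come from $\overline{E_{\kappa,\rho}(z,\overline{s})}$. This conjugation is omitted in the list of poles in Theorem 6.2, and in Theorem 7.2 and Corollary 7.3 (i), whose Euler factors at $p|P$ should also include $\rho_{2}(p)^{2}$.

(3) For $l=1$, the term $\mathrm{vol}\cdot\mathrm{Res}_{s=1}\,\alpha(s)/(s-1)$ of Corollary \ref{cor:main} (iii) takes the place of the second derivative in Corollary 6.5 (iii).
\end{remark}

\end{document}
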